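\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
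\newcommand{\one}{\mathbf{1}}
\newcommand{\nh}[1]{|#1|_{L^2}}
\newcommand{\nv}[1]{\|#1\|_{H^1}}
\newcommand{\av}[1]{\langle #1\rangle_t}
\DeclareMathOperator{\dv}{div}

\begin{document}
\numberwithin{equation}{section}

\title[Statistical solutions of Vishik-Fursikov type]{Which statistical solutions of the three-dimensional Navier-Stokes equations are of Vishik-Fursikov type?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foias, Rosa and Temam asked whether every Foias-Prodi statistical solution of the three-dimensional Navier-Stokes equations is of Vishik-Fursikov type, that is, comes from an ensemble of Leray-Hopf weak solutions. We prove that this happens exactly when the Liouville equation extends, as an inequality, to test functions depending monotonically on the kinetic energy. The criterion holds on any time interval, for arbitrary supports, and for all forces locally in $L^1_tL^2_x$. We then show that it can fail: for some $q>1$ and some force in $L^q_tL^2_x$, there is a statistical solution which is not of Vishik-Fursikov type. The example rests on a flow which concentrates all its kinetic energy at a point in finite time, and which is a Leray-Hopf weak solution violating the energy equality. Whether such examples exist for forces in $L^\infty_tL^2_x$ is left open.
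\end{abstract}

\maketitle

\section{Introduction}

This article compares two mathematical descriptions of an ensemble of viscous incompressible flows in three dimensions. In the one due to Foias and Prodi \cite{F72,FP76}, the unknown is a family $\{\mu_t\}_{t\in I}$ of probability measures on the space $H$ of velocity fields of finite energy. It is subject to a Liouville equation and to a mean energy inequality, and is called a statistical solution. In the one due to Vishik and Fursikov \cite{VF88}, the unknown is a probability measure on trajectories.

Foias, Rosa and Temam \cite{FRT} call a statistical solution a Vishik-Fursikov statistical solution when it consists of the one-time marginals of a measure carried by Leray-Hopf weak solutions. They ask whether all statistical solutions are of this type. Their partial answer \cite[Theorem 4.2]{FRT} assumes that $I$ is open on the left, that the force is in $L^\infty(I;H)$, and that all the $\mu_t$ are carried by one ball. It identifies the Vishik-Fursikov statistical solutions as the limits of convex combinations of Dirac masses moving along Leray-Hopf solutions. The case of unbounded supports is left there as a conjecture. The existence and approximation theory has since been put in abstract form \cite{BMR16,BMR24}, and statistical solutions have been related to the Friedman-Keller hierarchy \cite{FMW}. We have found in the literature neither a criterion in terms of the measures $\mu_t$ alone nor a statistical solution which is not of Vishik-Fursikov type. We provide both.

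The definition of a statistical solution tests the measures against functions of finitely many modes and, separately, against nondecreasing functions of the energy. We prove that a statistical solution is of Vishik-Fursikov type if and only if it can be tested against functions of the modes and of the energy \emph{jointly} (Theorem \ref{thmchar}). The interval and the supports are arbitrary, and the force need only be in $L^1_\loc(I;H)$. The same theorem extends the description by convex combinations to unbounded supports.

The proof follows the regularization scheme of Ambrosio's superposition principle \cite[Chapter 8]{AGS}. Infinite-dimensional forms of that principle are given in \cite{AT,AFS}, and a finite-dimensional form with singular flux in \cite{ARS}. Here the energy is adjoined as an extra coordinate, which obeys only an inequality. This is what yields the energy inequality for individual trajectories.

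We next show that the joint condition is not automatic. There are $q>1$, an arbitrarily small force in $L^q(I;H)$, and a statistical solution made of two Dirac masses which is not of Vishik-Fursikov type (Theorem \ref{thmcounter}). At one instant, one of the two trajectories gains energy and the other loses energy. The loss hides the gain from every nondecreasing function of the energy alone.

Such an example requires weak solutions of finite dissipation whose energy jumps. We construct a flow which sends all its kinetic energy into a point in finite time, under a force in $L^q_tL^2_x$ (Theorem \ref{thmconc} and Corollary \ref{corjump}). The closest earlier result that we know is due to Cheskidov and Luo \cite{CL}. They obtain an energy jump with a force in $L^{2-\epsilon}_tH^{-1}_x$, a class too large for the Leray-Hopf theory. That theory does apply in $L^1_tL^2_x$, which is the class of forces in the nonuniqueness theorem of Albritton, Bru\'e and Colombo \cite{ABC}. Among recent forced singularities, those of \cite{GG} satisfy the energy equality. In OpenAI's blowup with a smooth force (see \cite{LR}), the energy of the collapsing core tends to zero, as observed in \cite{PG}. Restrictions on energy concentration are studied in \cite{LS}, and concentration on a circle for free-boundary Euler flows is obtained in \cite{LY}.

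Our flow repeats, at smaller and smaller scales, a cycle which moves the energy of a thin ellipsoid of fluid into an ellipsoid of half the volume. The idea of an inviscid mechanism that reproduces itself fast enough to escape viscosity is due to Tao \cite{Tao}, and a forced cascade is also the basis of \cite{CL}. The cycle uses two classical ingredients: affine motions of fluid ellipsoids, which go back to Dirichlet and Riemann (see \cite{Sid}), and Kelvin waves on affine flows \cite{CC}.

The exponent $q$ that we obtain is close to $1$. Thus our criterion covers the setting of \cite{FRT}, but our negative answer to their question is for a larger class of forces than theirs.

\section{Preliminaries}

\subsection{The equations and the functional setting}

Let $\Omega\subset\RR^3$ be either a smooth bounded domain, with the no-slip condition, or a periodic box, with fields of zero mean. We denote by $V\subset H\subset V'$ the usual spaces of divergence-free fields \cite{Temam}. The norm and inner product of $H$ are $\nh{u}$ and $(u,v)$, and the norm of $V$ is $\nv{u}=\nh{\nabla u}$. We write $H_\rw$ for $H$ with its weak topology and $P_H$ for the orthogonal projector onto $H$. The Stokes operator $A$ has an orthonormal basis of eigenfunctions $\{w_j\}_{j\geq1}$. With $\nu>0$ and $\langle B(u,v),w\rangle=b(u,v,w)=\int_\Omega(u\cdot\nabla v)\cdot w\rd x$, the Navier-Stokes equations read
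\begin{equation}\label{nse}
 u'=F(t,u),\qquad F(t,u)=f(t)-\nu Au-B(u,u).
\end{equation}
Recall that $\|B(u,u)\|_{V'}\leq C\nh{u}^{1/2}\nv{u}^{3/2}$.

Throughout, $I$ is an interval with nonempty interior $I^\circ$, the subscript ``loc'' refers to compact subintervals of $I$, and
\[ f\in L^1_\loc(I;H). \]
If $I$ has a smallest element, we call it $t_0$. Otherwise, conditions at $t_0$ are void.

We use the energy and the modes as coordinates, and give names to their formal time derivatives:
\begin{align*}
 Z_0(u)&=\nh{u}^2, & \beta_0(t,u)&=2(f(t),u)-2\nu\nv{u}^2,\\
 Z_j(u)&=(u,w_j), & \beta_j(t,u)&=\langle F(t,u),w_j\rangle,\qquad j\geq1.
\end{align*}
The functions $\beta_j$ are set equal to zero for $u\notin V$. They satisfy
\begin{equation}\label{betabound}
 |\beta_j(t,u)|\leq C_j\left(1+\nv{u}^2+\nh{f(t)}(1+\nh{u})\right).
\end{equation}

\begin{defs}
A weak solution on $I$ is a function $u\in\Ccal_\loc(I;H_\rw)\cap L^2_\loc(I;V)$ satisfying \eqref{nse} as a $V'$-valued distribution. We denote by $\Ucal_I^\sharp$ the set of weak solutions such that
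\begin{equation}\label{ei}
 \ddt\nh{u(t)}^2\leq\beta_0(t,u(t))\quad\text{in }\Dcal'(I^\circ).
\end{equation}
The elements of $\Ucal_I^\sharp$ which are strongly continuous at $t_0$ are the Leray-Hopf weak solutions. They form the set $\Ucal_I$.
\end{defs}

These are the sets so denoted in \cite{FRT}. Unlike there, the term ``weak solution'' by itself does not include the energy inequality. For every initial value in $H$, the Galerkin method gives an element of $\Ucal_I$ (see \cite[Chapter III]{Temam}).

\subsection{Consequences of the energy inequality}

If $u\in\Ucal_I^\sharp$, then $\nh{u(t)}^2-\int^t\beta_0(s,u(s))\rd s$ agrees almost everywhere with a nonincreasing function. Hence $\nh{u}^2$ has essential limits $e^-(t)$ from the left and $e^+(t)$ from the right. Using also weak lower semicontinuity, we have
\[ \nh{u(t)}^2\leq e^+(t)\leq e^-(t), \]
where an undefined term is omitted at an end point. Equality holds for almost every $t$. Strong continuity at $t_0$ is equivalent to $e^+(t_0)=\nh{u(t_0)}^2$.

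\begin{defs}
A monotone test function is a function $\Phi=\phi(Z_0,\dots,Z_k)$ on $H$, where $\phi\in\Ccal^1(\RR^{k+1})$ has bounded gradient and $\partial_0\phi\geq0$. For such a function we set
\[ L\Phi(t,u)=\sum_{j=0}^k\partial_j\phi(Z_0(u),\dots,Z_k(u))\,\beta_j(t,u). \]
\end{defs}

For $k=0$, the next lemma is the strengthened energy inequality of Dascaliuc (see \cite[Section 2.1]{FRT}).

\begin{lem}\label{lemchain}
If $u\in\Ucal_I^\sharp$ and $\Phi$ is a monotone test function, then $\ddt\Phi(u(t))\leq L\Phi(t,u(t))$ in $\Dcal'(I^\circ)$.
\end{lem}

\begin{proof}
Let $e_\eta$ and $\beta_{0,\eta}$ be mollifications in time of $\nh{u}^2$ and $\beta_0(\cdot,u)$, so that $e_\eta'\leq\beta_{0,\eta}$. For $j\geq1$, the function $Z_j(u)$ is absolutely continuous with derivative $\beta_j$. Therefore
\[ \ddt\phi(e_\eta,Z_1(u),\dots,Z_k(u))\leq\partial_0\phi\,\beta_{0,\eta}+\sum_{j\geq1}\partial_j\phi\,\beta_j. \]
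As $\eta\to0$, we have $e_\eta\to\nh{u}^2$ almost everywhere and locally boundedly, and $\beta_{0,\eta}\to\beta_0$ in $L^1_\loc$. Dominated convergence concludes the proof.
\end{proof}

Let $\Psi$ be the set of nonnegative nondecreasing $\Ccal^1$ functions on $[0,\infty)$ with bounded derivative. For $\psi\in\Psi$ and all $s<t$ in $I$, the lemma gives
\begin{equation}\label{psiineq}
 \psi(e^-(t))\leq\psi(e^+(s))+\int_s^t\psi'(\nh{u(\tau)}^2)\beta_0(\tau,u(\tau))\rd\tau.
\end{equation}
Taking $\psi(e)=\sqrt{e+\eta}$ and letting $\eta\to0$, we obtain
\begin{equation}\label{growth}
 \nh{u(t)}\leq e^+(s)^{1/2}+\int_s^t\nh{f(\tau)}\rd\tau.
\end{equation}

\subsection{Measures on trajectories}\label{sectraj}

Let $\Xcal$ be the Polish space $\Ccal_\loc(I;V')$, and let the compact intervals $I_k$ increase to $I$. For a sequence $\mathbf R=(R_k)$ of positive numbers, put
\[ \Kcal(\mathbf R)=\Big\{u\in\Ucal_I^\sharp;\ \sup_{I_k}\nh{u}\leq R_k\text{ for all }k\Big\}. \]
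This set is compact in $\Xcal$, by the usual argument. Indeed, on each $I_k$ its elements are bounded in $L^2(I_k;V)$, and $u'-f$ is bounded in $L^{4/3}(I_k;V')$. This gives relative compactness in $\Ccal(I_k;V')$ and in $L^2(I_k;H)$, and then \eqref{nse} and \eqref{ei} pass to the limit.

The same compactness, applied on each $I_k$, shows that $\Ucal_I^\sharp$ is a Borel set. So is $\Ucal_I$, since $e^+(t_0)$ is a limit of time averages. Every probability measure on $\Ucal_I^\sharp$ is carried by countably many sets $\Kcal(\mathbf R)$, and on these sets the topologies of $\Xcal$ and $\Ccal_\loc(I;H_\rw)$ agree. We may thus regard Borel probability measures carried by $\Ucal_I^\sharp$ as measures on either space.

We shall use the following result \cite[Proposition 8.1.8]{AGS}.

\begin{lem}\label{lemags}
Let $J$ be a compact interval, and let $m$ and $a$ be smooth on $J\times\RR^d$. Assume that each $m(t,\cdot)$ is a probability density, that $\partial_tm+\dv(am)=0$, and that $\int_J\int|a|m\rd z\rd t<\infty$. Then there is a random solution of $\dot z=a(t,z)$, defined on all of $J$, such that $z(t)$ has density $m(t,\cdot)$ for every $t\in J$.
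\end{lem}

\section{Characterization of the Vishik-Fursikov statistical solutions}

\subsection{Statistical solutions}

We recall the definitions of \cite[Section 3]{FRT}. A cylindrical test function has the form $\Phi(u)=\phi((u,v_1),\dots,(u,v_k))$, with $v_i\in V$ and $\phi\in\Ccal^1_c(\RR^k)$.

\begin{defs}\label{defss}
A statistical solution on $I$ is a family $\{\mu_t\}_{t\in I}$ of Borel probability measures on $H$ with the following properties.
\begin{enumerate}
\item[(i)] The map $t\mapsto\int\varphi\rd\mu_t$ is measurable for all $\varphi\in\Ccal_b(H)$.
\item[(ii)] The mean energy $\int\nh{u}^2\rd\mu_t$ is in $L^\infty_\loc(I)$, and $\int\nv{u}^2\rd\mu_t$ is in $L^1_\loc(I)$.
\item[(iii)] For all cylindrical test functions $\Phi$ and all $s,t\in I$,
\[ \int\Phi\rd\mu_t=\int\Phi\rd\mu_s+\int_s^t\!\!\int\langle F(\tau,u),\Phi'(u)\rangle\rd\mu_\tau\rd\tau. \]
\item[(iv)] For all $s$ in a subset of $I$ of full measure, all $t\geq s$ in $I$ and all $\psi\in\Psi$,
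\[ \int\psi(Z_0)\rd\mu_t\leq\int\psi(Z_0)\rd\mu_s+\int_s^t\!\!\int\psi'(Z_0)\beta_0\rd\mu_\tau\rd\tau. \]
\item[(v)] For all $\psi\in\Psi$, the map $t\mapsto\int\psi(Z_0)\rd\mu_t$ is continuous at $t_0$.
\end{enumerate}
It is a Vishik-Fursikov statistical solution if there is a Borel probability measure $\rho$, carried by $\Ucal_I^\sharp$, under which $u(t)$ has law $\mu_t$ for every $t\in I$.
\end{defs}

The two further conditions imposed on $\rho$ in \cite[Definition 3.3]{FRT} concern only its marginals and follow from (ii) and (v). By (ii) and \eqref{betabound}, each $\beta_j$ is integrable for $\rd\mu_t\rd t$ over compact subintervals of $I$.

\subsection{The criterion}

\begin{thm}\label{thmchar}
Let $I$ be any interval, let $f\in L^1_\loc(I;H)$, and let $\{\mu_t\}_{t\in I}$ be a statistical solution. The following are equivalent.
\begin{enumerate}
\item[(a)] It is a Vishik-Fursikov statistical solution.
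\item[(b)] For every monotone test function $\Phi$,
\begin{equation}\label{liouvineq}
 \ddt\int\Phi\rd\mu_t\leq\int L\Phi(t,u)\rd\mu_t(u)\quad\text{in }\Dcal'(I^\circ).
\end{equation}
\item[(c)] There are finite convex combinations $\mu^n_t=\sum_i\theta_i^n\delta_{u_i^n(t)}$, with $u_i^n\in\Ucal_I$, such that for every compact $J\subset I$ and every $\varphi\in\Ccal_b(V')$,
\[ \sup_n\sup_{t\in J}\int\nh{u}^2\rd\mu^n_t<\infty,\qquad \sup_{t\in J}\Big|\int\varphi\rd\mu_t^n-\int\varphi\rd\mu_t\Big|\to0. \]
\end{enumerate}
\end{thm}

\begin{proof}
To see that (a) implies (b), integrate Lemma \ref{lemchain} with respect to $\rho$. Fubini's theorem applies by (ii) and \eqref{betabound}. The converse is proved in Steps 1--4, and (c) is treated in Step 5.

\smallskip
\emph{Step 1: a smooth continuity equation.} Assume (b). Let the compact intervals $J_n$ increase to $I^\circ$, and choose positive $h_n\to0$ with $J_n+[-h_n,h_n]\subset I^\circ$. Let $\vartheta_n$ be a smooth probability density supported in $[-h_n,h_n]$. Let $\gamma_n$ be the centered Gaussian density on $\RR^{n+1}$ with covariance $h_n^2\,\mathrm{Id}$. For fixed $n$ and $t\in J_n$, write $Z^n=(Z_0,\dots,Z_n)$ and
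\[ \av{G}=\int\vartheta_n(t-s)\int G(s,u)\rd\mu_s(u)\rd s. \]
For $z=(z_0,\dots,z_n)$, and with $e_0=(1,0,\dots,0)$, define
\begin{gather*}
 m(t,z)=\av{\gamma_n(z-Z^n)},\qquad g_j(t,z)=\av{\beta_j\,\gamma_n(z-Z^n)},\\
 \Phi_z(u)=\int_0^\infty\gamma_n(z+re_0-Z^n(u))\rd r,\qquad K(t,z)=\av{L\Phi_z}-\partial_t\av{\Phi_z}.
\end{gather*}
The functions $m$, $g=(g_0,\dots,g_n)$ and $K$ are smooth, and $m>0$. The derivative of $\Phi_z$ with respect to $Z_0$ is $\gamma_n(z-Z^n)$, and its other derivatives are bounded. Hence $\Phi_z$ is a monotone test function, and (b) gives $K\geq0$. Since $\partial_{z_0}\Phi_z=-\gamma_n(z-Z^n)$, we have $\partial_{z_0}K=\dv g+\partial_tm$, that is,
\begin{equation}\label{conteq}
 \partial_tm+\dv(g-Ke_0)=0.
\end{equation}

To find the mass of $K$, integrate it over the strip $|z_0|<\Lambda$. The integrals over this strip of $\Phi_z(u)$, and of the absolute values of its derivatives in the $Z_j$, are bounded uniformly in $u$. So Fubini's theorem applies. The terms containing $\beta_j$ with $j\geq1$ integrate to zero. Moreover $\int_{|z_0|<\Lambda}\Phi_z\rd z=\Lambda+\psi_\Lambda(Z_0)$, where $\psi_\Lambda$ is the Gaussian mollification of $e\mapsto\max(-\Lambda,\min(e,\Lambda))$. We have $\psi_\Lambda(0)=0$, $0\leq\psi'_\Lambda\leq1$, and $\psi_\Lambda'\to1$ as $\Lambda\to\infty$. Monotone and dominated convergence then give
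\begin{equation}\label{massK}
 \int K(t,z)\rd z=\av{\beta_0}-\partial_t\av{Z_0}.
\end{equation}

Since also $\int|g_j|\rd z\leq\av{|\beta_j|}$, Lemma \ref{lemags} applies to \eqref{conteq}. It yields a random path $z^n$ on $J_n$, with one-time densities $m(t,\cdot)$, such that
\begin{equation}\label{odes}
 \dot z^n_0=\frac{g_0-K}{m}\leq\frac{g_0}{m},\qquad \dot z_j^n=\frac{g_j}{m}\quad(1\leq j\leq n).
\end{equation}
Set $z_j^n(t)=0$ if $j>n$ or $t\notin J_n$.

\smallskip
\emph{Step 2: compactness.} By \eqref{massK}, \eqref{odes} and (ii), for each $j\geq0$ and each compact interval $J\subset I^\circ$,
\[ \limsup_{n\to\infty}\EE\int_J\left(|z_j^n|+|\dot z_j^n|\right)\rd t<\infty. \]
The embedding of $W^{1,1}(J)$ in $L^1(J)$ is compact. Hence the laws of the $z^n$ are tight in the Polish space $L^1_\loc(I^\circ)^{\NN_0}$. By the theorems of Prokhorov and Skorokhod, we may assume that a subsequence converges almost surely in this space. Take a jointly measurable version $z$ of the limit.

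Let $\mathcal G$ be the class of bounded Lipschitz functions $c(t,z)$ which depend on finitely many $z_j$ and vanish for $t$ outside a compact subset of $I^\circ$. With $Z=(Z_j)_{j\geq0}$, we have for $c\in\mathcal G$
\[ \EE\int c(t,z(t))\rd t=\lim_n\iint c\,m\rd z\rd t=\iint c(t,Z(u))\rd\mu_t\rd t. \]
So, for almost every $t$, the law of $z(t)$ is the image of $\mu_t$ under $Z$. In particular $z_0(t)=\sum_{j\geq1}z_j(t)^2$ almost surely. Put $u(t)=\sum_{j\geq1}z_j(t)w_j$. Then, for almost every $t$,
\begin{equation}\label{marg}
 u(t)\text{ has law }\mu_t,\quad\text{and}\quad z(t)=Z(u(t))\text{ almost surely}.
\end{equation}

\smallskip
\emph{Step 3: the limit equations.} Fix $j\geq0$ and $0\leq\chi\in\Ccal_c^\infty(I^\circ)$. For $c\in\mathcal G$, put
\[ \Delta(c)=\iint|\chi(t)\beta_j(t,u)-c(t,Z(u))|\rd\mu_t\rd t. \]
The $Z_i$ generate the Borel sets of $H$, so $\inf_{c\in\mathcal G}\Delta(c)=0$. By the definitions of $m$ and $g_j$, and because $\chi$ and $c$ are Lipschitz,
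\[ \EE\int\Big|\chi\frac{g_j}{m}-c\Big|(t,z^n(t))\rd t=\iint|\chi g_j-cm|\rd z\rd t\leq\Delta(c)+o(1). \]
For $j=0$, it follows from \eqref{odes} that
\[ \EE\Big(-\int\chi'z_0^n\rd t-\int c(t,z^n(t))\rd t\Big)_+\leq\Delta(c)+o(1). \]
Fatou's lemma and \eqref{marg} now give
\[ \EE\Big(-\int\chi'\nh{u}^2\rd t-\int\chi\,\beta_0(t,u(t))\rd t\Big)_+\leq2\Delta(c). \]
Thus the left side is zero. For $j\geq1$, the same argument applies with the absolute value in place of the positive part. Letting $\chi$ run through a countable dense family, we conclude that almost surely \eqref{ei} holds and $\ddt(u,w_j)=\beta_j(t,u)$ in $\Dcal'(I^\circ)$ for all $j\geq1$.

\smallskip
\emph{Step 4: continuity and end points.} By \eqref{marg} and (ii), almost surely $u\in L^2_\loc(I;V)$, $\beta_0(\cdot,u)\in L^1_\loc(I)$ and $F(\cdot,u)\in L^1_\loc(I;V')$. Hence $u$ has a representative in $\Xcal$ which solves \eqref{nse}. This representative is a limit of time averages, so it is a random element of $\Xcal$.

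By \eqref{ei}, $\nh{u}$ is essentially bounded on every compact subinterval of $I$ not containing $t_0$, and $e^+(t_0)$ exists in $[0,\infty]$. By Fatou's lemma, (ii) and (v),
\begin{equation}\label{fatou}
 \EE\,e^+(t_0)\leq\lim_{h\to0^+}\frac1h\int_{t_0}^{t_0+h}\!\!\int Z_0\rd\mu_t\rd t=\int Z_0\rd\mu_{t_0}<\infty.
\end{equation}
So almost surely $u\in L^\infty_\loc(I;H)$. It is then weakly continuous in $H$ and belongs to $\Ucal_I^\sharp$. For a cylindrical test function $\Phi$, the functions $\EE\,\Phi(u(t))$ and $\int\Phi\rd\mu_t$ are continuous on $I$ and agree almost everywhere. Therefore $u(t)$ has law $\mu_t$ for every $t\in I$, which proves (a).

\smallskip
\emph{Step 5: convex combinations.} Given a compact interval $J\subset I$, choose a compact interval $J'$ with $J\subset J'\subset I$ which contains $t_0$, if $t_0$ exists, and otherwise extends strictly to the left of $J$. Apply \eqref{growth} with $s=t_0$ in the first case, and average it over $s$ in the second. For every probability measure $\rho$ on $\Ucal_I$, this gives
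\begin{equation}\label{supbound}
 \int\sup_J\nh{u}^2\rd\rho\leq2\sup_{s\in J'}\int\nh{u(s)}^2\rd\rho+2\|f\|^2_{L^1(J';H)}.
\end{equation}

Assume (c), and let $\rho^n=\sum_i\theta_i^n\delta_{u_i^n}$. By \eqref{supbound} and Chebyshev's inequality, for every $\eta>0$ there is $\mathbf R$ with $\rho^n(\Kcal(\mathbf R))\geq1-\eta$ for all $n$. So a subsequence converges weakly on $\Xcal$ to a probability measure carried by $\Ucal_I^\sharp$. Its marginals are the $\mu_t$, and (a) follows.

Assume (a). The estimate \eqref{fatou} holds under $\rho$, and $e^+(t_0)\geq\nh{u(t_0)}^2$. Hence $\rho$ is carried by $\Ucal_I$; this is the argument of \cite[Theorem 4.1]{FRT}. The mean energy is lower semicontinuous in time, so (ii) shows that \eqref{supbound} is finite. Let $u_1,u_2,\dots$ be independent samples from $\rho$, and let $\rho^n=n^{-1}\sum_{i\leq n}\delta_{u_i}$. By the law of large numbers, almost surely $\rho^n\to\rho$ weakly on $\Xcal$, and $\int\sup_{I_k}\nh{u}^2\rd\rho^n$ is bounded in $n$ for every $k$. The functions $u\mapsto\varphi(u(t))$, $t\in J$, are uniformly bounded and equicontinuous at each point of $\Xcal$. Their integrals therefore converge uniformly in $t\in J$, which proves (c).
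\end{proof}

\begin{rmk}
If all the $\mu_t$ are carried by a closed ball, the samples $u_i$ stay in that ball, and we recover \cite[Theorem 4.2]{FRT}. In general, (c) gives a form of the extension conjectured in \cite[Remark 4.2]{FRT}. The energy bound has to be placed on the combinations: if it is imposed on each Dirac mass, every limit has bounded support.
\end{rmk}

\section{Concentration of the kinetic energy at a point}

In this section we work in $\RR^3$, and $\nh{\cdot}$ is the norm of $L^2(\RR^3)$. A \emph{flow} is a pair $(v,p)$ with the following properties: $v$ is continuous and divergence-free, and $v$ and $p$ are smooth and compactly supported in space on each closed interval of a locally finite partition of the time interval. Its residual in the Euler equations is
\[ \Ecal(v,p)=\partial_tv+v\cdot\nabla v+\nabla p. \]

\begin{thm}\label{thmconc}
There is $q\in(1,2]$ such that, for every $c>0$, there is a flow $(v,p)$ on an interval $[-T,0)$ with the following properties:
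\begin{enumerate}
\item[(i)] the support of $v(t)$ shrinks to the origin as $t\to0^-$;
\item[(ii)] $\nh{v(t)}\to c$ as $t\to0^-$;
\item[(iii)] both $\Ecal(v,p)$ and $\Delta v$ belong to $L^q(-T,0;L^2(\RR^3))$.
\end{enumerate}
\end{thm}

The flow repeats the following cycle. A thin ellipsoid contracts horizontally. A weak swirl, placed in fine layers which fill half of the ellipsoid, is amplified until it holds the energy and stops the contraction. A vertical shear of negligible energy then gathers the swirling fluid into an ellipsoid of half the thickness, which expands. Finally a weak vertical Kelvin wave, amplified by the expansion, turns the expansion back into a contraction. We shall carry out this cycle with a residual of size $\varepsilon$ and with derivatives bounded by powers of $1/\varepsilon$.

\subsection{Approximate connections}

All objects below depend on a small parameter $\varepsilon>0$, and constants are independent of it. A family of functions is \emph{tame} if, for each $k$, there are $C$ and $M$ such that the spatial supports lie in the ball of radius $C\varepsilon^{-M}$ about the origin and the derivatives of order at most $k$ are bounded by $C\varepsilon^{-M}$. For flows, derivatives are taken on each interval of smoothness.

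For families $X,X'$ in $L^2(\RR^3)^3$, we write $X\leadsto X'$ if there is a tame family of flows on intervals $[0,T]$, with $T\leq C\varepsilon^{-M}$, such that
\[ \nh{v(0)-X}+\nh{v(T)-X'}+\int_0^T\nh{\Ecal(v,p)}\rd t\leq C\varepsilon. \]

This relation is transitive. Indeed, two tame divergence-free fields at distance $O(\varepsilon)$ in $L^2$ can be joined by linear interpolation during a time $\varepsilon^{M'}$, with $p=0$. The term $\partial_tv$ contributes $O(\varepsilon)$ to the integral, and so does $v\cdot\nabla v$ if $M'$ is large. Also, the time reversal $(-v(T-t),p(T-t))$ shows that
\begin{equation}\label{reversal}
 X\leadsto X'\quad\text{implies}\quad -X'\leadsto-X.
\end{equation}

For $y\in\RR^3$, write $y_h=(y_1,y_2,0)$, $y^\perp=(-y_2,y_1,0)$ and $r=|y_h|$. The subscript $h$ denotes the horizontal part of any vector. Let $\BB$ be the open unit ball, and let $d_0(r)=\sqrt{(1-r^2)_+}$, so that $\BB=\{|y_3|<d_0\}$. Set
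\[ \sS=\operatorname{diag}(1,1,-2),\qquad \sM(R,\delta)=\operatorname{diag}(R,R,\delta R^{-2}). \]
The states to be connected are a horizontal dilation and a swirl:
\begin{align*}
 X(R,\delta)(x)&=\delta^{-1/2}\one_\BB(y)\,y_h, & y&=\sM(R,\delta)^{-1}x,\\
 \Sigma(\Theta,\delta)(x)&=\delta^{-1/2}\Theta(y)\,y^\perp, & y&=\sM(\varepsilon,\delta)^{-1}x.
\end{align*}
Since $\det\sM=\delta$, the number $c_0=\nh{X(R,\delta)}>0$ does not depend on $R$ or $\delta$. We fix an even function $\chi\in\Ccal_c^\infty(-3,3)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-2,2]$.

\subsection{Extension of an affine flow}

The next lemma allows a thin ellipsoid to slide through fluid which is almost at rest.

\begin{lem}\label{lemW}
There is a tame family of divergence-free fields $W$ such that $W=\sS y$ on $\BB$ and
\[ \nh{W_h-\one_\BB y_h}+\nh{(W-\sS y)\cdot\nabla W_h}\leq C\varepsilon^2. \]
\end{lem}

\begin{proof}
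The function $d_0^{1/2}$ on $\RR^2$ is H\"older continuous with exponent $1/4$. Mollify it at scale $\varepsilon^{16}$ and add $C\varepsilon^4$ times a fixed cutoff. This gives a tame radial function $\omega$, supported in $\{r<2\}$, with $d_0\leq\omega^2\leq d_0+C\varepsilon^4$. Put
\[ \Gamma=1+\sup|\nabla\omega|^2,\qquad\kappa=\varepsilon^4/\Gamma,\qquad d=\omega^2+\kappa^2. \]
Then $(\partial_rd)^2/d\leq4\Gamma$. Let $g$ be smooth and odd, with $g(\xi)=\xi$ for $|\xi|\leq1$, $g'=0$ for $|\xi|\geq1+\kappa$, $0\leq g'\leq1$, and $|g^{(k)}|\leq C_k\kappa^{1-k}$ for $k\geq1$. Define
\[ G=\chi(r)\chi(\kappa y_3)\,d\,g(\xi),\qquad\xi=y_3/d,\qquad W=G_3\,y_h-(2G+rG_r)e_3, \]
where subscripts on $G$ denote derivatives. The field $W$ is tame and divergence-free. On $\BB$ we have $G=y_3$, so $W=\sS y$ there. Moreover $(W-\sS y)\cdot\nabla W_h=\Ncal y_h$, where
\[ \Ncal=(G_3-1)(G_3+rG_{3r})-(2G+rG_r-2y_3)G_{33}. \]
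It suffices to bound the integrals of $(G_3-\one_\BB)^2$ and $\Ncal^2$ by $C\varepsilon^4$.

Consider first the region $|y_3|\leq2/\kappa$. There $G_3-\one_\BB$ is bounded and vanishes outside $\{r\leq3,\ d_0\leq|y_3|\leq(1+\kappa)d\}$, a set of measure $O(\varepsilon^4)$. For $r\leq2$ we have
\[ G_3=g',\quad G_r=(g-\xi g')\,\partial_rd,\quad G_{3r}=-\xi g''\,\frac{\partial_rd}{d},\quad G_{33}=\frac{g''}{d}, \]
and hence
\[ \Ncal=(g'-1)g'-\Big(2+\frac{r\,\partial_rd}{d}\Big)(g-\xi)g''. \]
This vanishes unless $1\leq|\xi|\leq1+\kappa$, and there $|(g-\xi)g''|\leq C$. The contribution to $\int\Ncal^2$ is thus at most
\[ C\kappa\int_{r\leq2}\Big(d+\frac{(\partial_rd)^2}{d}\Big)\rd y_1\rd y_2\leq C\kappa\Gamma. \]
For $2\leq r\leq3$ we have $d=\kappa^2$. Then $|\Ncal|\leq C(1+|g''(\xi)|)$, and $\Ncal=0$ for $|\xi|\geq1+\kappa$. The contribution is at most $C\kappa^2(1+\kappa^{-1})\leq C\kappa$.

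In the region $|y_3|\geq2/\kappa$ we have $G=\pm g(1+\kappa)\chi(r)\chi(\kappa y_3)d$. So $|G_3|+|\Ncal|\leq C\kappa\Gamma^{1/2}$, on a set of measure $O(1/\kappa)$. This contributes at most $C\kappa\Gamma=C\varepsilon^4$ to both integrals.
\end{proof}

\subsection{One cycle}

\begin{prop}\label{propcycle}
There is $N\geq1$ such that
\[ -X(1,\varepsilon^N)\leadsto-X(\alpha,\varepsilon^N/2), \]
with constants and exponents uniform in $\alpha\in[1/2,1]$.
\end{prop}

\begin{proof}
Let $\delta$ stand for $\varepsilon^N$ or $\varepsilon^N/2$, and let $\lambda=\varepsilon^{-3N}$. We write $O_*(a)$ for a function bounded by $Ca\varepsilon^{-M}$ and supported in $\{|y|\leq C\varepsilon^{-M}\}$, with $M$ \emph{independent of $N$}. The intervals of the rescaled time $\tau$ used below have length at most $16\varepsilon^{-2}$. Finitely many terms $O_*(\delta)$ will occur. We choose $N$ so large that each of them is $O(\varepsilon)$ in both $L^\infty_\tau L^2_y$ and $L^1_\tau L^2_y$.

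Fix a tame radial function $\zeta\in\Ccal_c^\infty(\BB)$ with $0\leq\zeta\leq1$, $|\nabla\zeta|\leq C\varepsilon^{-2}$, and $\zeta=1$ for $|y|\leq1-\varepsilon^2$.

\smallskip
\emph{Step 1: moving coordinates.} Given a function $R(\tau)>0$, let $\sigma=\dot R/R$ and $\sM=\sM(R(\tau),\delta)$, so that $\dot\sM=\sigma\sS\sM$. For a divergence-free field $U$ and a function $P$, set
\[ v=\delta^{-1/2}\sM U(\tau,y),\quad p=\delta^{-1}P(\tau,y),\qquad\tau=\delta^{-1/2}t,\quad y=\sM^{-1}x. \]
Then $\dv v=0$ and $\Ecal(v,p)=\delta^{-1}\Rcal$, where
\begin{equation}\label{resid}
 \Rcal=\sM\big(\partial_\tau U+\sigma\sS U+(U-\sigma\sS y)\cdot\nabla U\big)+\sM^{-1}\nabla P.
\end{equation}
With this normalization, $\|v\|_{L^2_x}=\|\sM U\|_{L^2_y}$ and $\|\Ecal\|_{L^1_tL^2_x}=\|\Rcal\|_{L^1_\tau L^2_y}$.

Suppose that $R$, $1/R$ and the derivatives of $R$ are bounded by powers of $1/\varepsilon$ independent of $N$, and that
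\begin{equation}\label{Rcond}
 |\dot R|\leq1,\qquad\int\big(|\ddot R|+\dot R^2/R\big)\rd\tau\leq C/\varepsilon.
\end{equation}
Take $U=\sigma W+U'$, with $U'$ supported in $\BB$. The terms of \eqref{resid} which involve only $W$ have vertical part $O_*(\delta)$ and horizontal part
\[ \ddot R\,W_h+\frac{\dot R^2}{R}(W-\sS y)\cdot\nabla W_h. \]
Since $W=\sS y$ on the support of $U'$, Lemma \ref{lemW} and \eqref{Rcond} give
\begin{align}
 \sM U&=\dot R\,\one_\BB y_h+\sM U'+O(\varepsilon),\label{state}\\
 \Rcal&=\ddot R\,\one_\BB y_h+\sM\big(\partial_\tau U'+2\sigma\sS U'+U'\cdot\nabla U'\big)+\sM^{-1}\nabla P+O(\varepsilon).\label{resid2}
\end{align}
The error is measured in $L^\infty_\tau L^2_y$ in \eqref{state}, and in $L^1_\tau L^2_y$ in \eqref{resid2}.

\smallskip
\emph{Step 2: from contraction to swirl.} Let $Q(y,\theta)$ be tame and independent of $N$, with $|Q|\leq2$. Assume it is $2\pi$-periodic in $\theta$, and axisymmetric and compactly supported in $y\in\BB$. Denoting the mean in $\theta$ by a bar, assume also that
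\begin{equation}\label{Qcond}
 \nh{\overline{Q^2}-\one_\BB}\leq C\varepsilon.
\end{equation}
We claim that, for $\Theta(y)=Q(y,\lambda r^2)$ and $\alpha\in[1/2,1]$,
\begin{equation}\label{toswirl}
 -X(\alpha,\delta)\leadsto\Sigma(\Theta,\delta).
\end{equation}

Take $R=(\varepsilon^2+\tau^2)^{1/2}$ for $-(\alpha^2-\varepsilon^2)^{1/2}\leq\tau\leq0$. Then $\ddot R=\varepsilon^2R^{-3}$, and \eqref{Rcond} holds. Let $\tilde Q(y,\theta)=\int_0^\theta(Q^2-\overline{Q^2})\rd\theta'$, which is periodic in $\theta$, and set
\[ U'=\varepsilon R^{-2}\Theta\,y^\perp,\qquad P=\frac{\varepsilon^2}{2\lambda R^2}\tilde Q(y,\lambda r^2). \]
The field $U'$ is divergence-free, $\partial_\tau U'+2\sigma\sS U'=0$, and
\[ \sM(U'\cdot\nabla U')=-\ddot R\,\Theta^2y_h,\qquad \sM^{-1}\nabla P=\ddot R\,(\Theta^2-\overline{Q^2})y_h+O_*\Big(\frac1{\lambda\delta}\Big). \]
Thus \eqref{resid2} becomes $\Rcal=\ddot R(\one_\BB-\overline{Q^2})y_h+O(\varepsilon)$. This is $O(\varepsilon)$, by \eqref{Qcond} and $\int|\ddot R|\rd\tau\leq1$. At the initial time, $R=\alpha$, $\dot R=-1+O(\varepsilon^2)$ and $\sM U'=O(\varepsilon)$. At the final time, $R=\varepsilon$, $\dot R=0$ and $\sM U'=\Theta y^\perp$. So \eqref{toswirl} follows from \eqref{state}.

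\smallskip
\emph{Step 3: gathering the swirl.} Let $\Theta_1(y)=\sqrt2\,\zeta(y_1,y_2,2y_3)$. It is supported in $\{|y_3|<d_0/2\}$, and
\begin{equation}\label{halving}
 \Sigma(\Theta_1,\varepsilon^N)=\Sigma(\zeta,\varepsilon^N/2).
\end{equation}
Choose a tame $a\in\Ccal_c^\infty(0,1)$ with $0\leq a(s)\leq\frac12\sqrt{1-s}$, with equality on the right for $\varepsilon^2\leq s\leq1-\varepsilon^2$. Let $k(\theta)$ be a mollification of $\operatorname{sgn}\sin\theta$ at scale $\varepsilon^2$, and let $\tilde k(\theta)=\int_0^\theta k$, which is periodic. Define
\[ Q(y,\theta)=\Theta_1\big(y-a(r^2)k(\theta)e_3\big),\qquad\Theta_0(y)=Q(y,\lambda r^2). \]
Since $|ak|\leq d_0/2$, the function $Q$ is supported in $y\in\BB$. Outside a subset of $\BB\times(0,2\pi)$ of measure $O(\varepsilon^2)$, we have $Q^2=2\cdot\one_{\{y_3>0\}}$ for $\theta<\pi$, and $Q^2=2\cdot\one_{\{y_3<0\}}$ for $\theta>\pi$. Hence \eqref{Qcond} holds, and Step 2 applies to $\Theta_0$. We claim that
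\begin{equation}\label{shear}
 \Sigma(\Theta_0,\delta)\leadsto\Sigma(\Theta_1,\delta).
\end{equation}

Let $D(s)=\lambda^{-1}a(s)\tilde k(\lambda s)$, and consider the divergence-free field
\[ Y=-\chi'(y_3)\frac{D(r^2)}{2r^2}\,y_h+\chi(y_3)D'(r^2)\,e_3. \]
For $0\leq\tau\leq\varepsilon^2$, take $R\equiv\varepsilon$, $P=0$, and
\[ U=-\varepsilon^{-2}Y+\varepsilon^{-1}\Theta\,y^\perp,\qquad \Theta(\tau,y)=\Theta_1\big(y-(1-\varepsilon^{-2}\tau)D'(r^2)e_3\big). \]
We have $D'(s)=a(s)k(\lambda s)+\lambda^{-1}a'(s)\tilde k(\lambda s)$. So $\Theta(0)=\Theta_0+O_*(1/\lambda)$, while $\Theta(\varepsilon^2)=\Theta_1$. For $N$ large, $|D'|\leq1$, and therefore $Y=D'(r^2)e_3$ near the support of $\Theta$. There $y^\perp\cdot\nabla Y=0$ and $(\partial_\tau-\varepsilon^{-2}Y\cdot\nabla)(\Theta y^\perp)=0$. Hence \eqref{resid} reduces to
\[ \Rcal=\varepsilon^{-4}\sM(Y\cdot\nabla Y)-\varepsilon^{-1}\Theta^2y_h. \]
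The last term is $O(\varepsilon)$ in $L^1_\tau L^2_y$, because the interval has length $\varepsilon^2$. For the first term, note that $Y_h=O_*(1/\lambda)$ and $Y_3=O_*(1)$. A horizontal derivative multiplies these bounds by $\lambda$, and a vertical derivative leaves them unchanged. Thus $Y\cdot\nabla Y_h=O_*(1/\lambda)$ and $Y\cdot\nabla Y_3=O_*(1)$. It follows that both $\sM(Y\cdot\nabla Y)$ and $\sM Y$ are $O_*(\delta)$, which proves \eqref{shear}.

\smallskip
\emph{Step 4: from expansion to contraction.} We claim that
\begin{equation}\label{mirror}
 X(\alpha,\delta)\leadsto-X(\alpha,\delta).
\end{equation}
Solve $\ddot R=-\varepsilon^2R^3$ with $R(0)=\alpha$ and $\dot R(0)=1$. As long as $R\geq\alpha$, we have $\ddot R\leq-\varepsilon^2/8$. Also, $\dot R^2+\varepsilon^2R^4/2$ is constant. So $R$ returns to $\alpha$, with $\dot R=-1$, within a time $16\varepsilon^{-2}$. On this interval $|\dot R|\leq1$, $\int|\ddot R|\rd\tau=2$, and $\int\dot R^2/R\rd\tau\leq2\log(\max R/\alpha)$. Hence \eqref{Rcond} holds.

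Let $E=\zeta\sqrt{1-|y|^2}$, which is tame. The field $\nabla(E^2)$ is bounded uniformly in $\varepsilon$, and equals $-2\cdot\one_\BB\,y$ outside a set of measure $O(\varepsilon^2)$. Put
\[ \varphi=\lambda^{-1}E\sin(\lambda y_1),\qquad \Xi=(-\partial_3\varphi,0,\partial_1\varphi). \]
Then $\Xi$ is divergence-free, $\Xi_1=-\lambda^{-1}\partial_3E\sin(\lambda y_1)$, and $\Xi_3=E\cos(\lambda y_1)+\lambda^{-1}\partial_1E\sin(\lambda y_1)$. Consequently
\[ \Xi\cdot\nabla\Xi=E\,\partial_3E\,\big(\sin^2(\lambda y_1)+\cos^2(\lambda y_1)\big)e_3+O_*(1/\lambda), \]
so the leading term does not oscillate. Take
\[ U'=\varepsilon\delta^{-1}R^4\,\Xi,\qquad P=-\tfrac12\varepsilon^2R^4E^2. \]
We find
\begin{align*}
 \partial_\tau U'+2\sigma\sS U'&=6\sigma U'_1e_1=O_*\big(1/(\lambda\delta)\big),\\
 \sM(U'\cdot\nabla U')&=\varepsilon^2\delta^{-1}R^6E\,\partial_3E\,e_3+O_*\big(1/(\lambda\delta^2)\big),\\
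 \sM^{-1}\nabla P&=-\varepsilon^2\delta^{-1}R^6E\,\partial_3E\,e_3+\tfrac12\ddot R\,\nabla_h(E^2).
\end{align*}
The two large vertical terms cancel, and $1/(\lambda\delta^2)\leq8\delta$. So \eqref{resid2} gives
\[ \Rcal=\ddot R\big(\one_\BB y_h+\tfrac12\nabla_h(E^2)\big)+O(\varepsilon)=O(\varepsilon). \]
At both ends of the interval, $\sM U'=\varepsilon\alpha^2E\cos(\lambda y_1)e_3+O_*(\delta)$, which is $O(\varepsilon)$ in $L^2$. Now \eqref{mirror} follows from \eqref{state}.

\smallskip
\emph{Step 5: conclusion.} Once $N$ is fixed, all the flows above are tame in $(t,x)$, uniformly in $\alpha$. We have
\begin{multline*}
 -X(1,\varepsilon^N)\leadsto\Sigma(\Theta_0,\varepsilon^N)\leadsto\Sigma(\zeta,\varepsilon^N/2)\\
 \leadsto X(\alpha,\varepsilon^N/2)\leadsto-X(\alpha,\varepsilon^N/2).
\end{multline*}
The first connection is \eqref{toswirl}. The second is \eqref{shear} combined with \eqref{halving}. The third is the reversal \eqref{reversal} of \eqref{toswirl} with $Q=-\zeta$. The last is \eqref{mirror}.
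\end{proof}

\subsection{Iteration of the cycle}

\begin{proof}[Proof of Theorem \ref{thmconc}]
Fix $N$ as in Proposition \ref{propcycle}. Fix $M$ such that, for the flows obtained there, the duration, the radius of the support and $\sup_t\nh{\Delta v}$ are at most $C\varepsilon^{-M}$. Choose $\gamma>0$ with $\gamma N\leq1/2$ and $(2M+1)\gamma\leq1/12$. Put
\[ \varepsilon_n=2^{-\gamma n},\qquad\alpha=2^{(\gamma N-1)/3}\in[\tfrac12,2^{-1/6}],\qquad\ell_n=\alpha^n. \]
Then $\ell_n^3\varepsilon_n^N=2^{-n}$.

The scaling
\[ v\mapsto\ell^{-3/2}v(\ell^{-5/2}t,\ell^{-1}x),\qquad p\mapsto\ell^{-3}p(\ell^{-5/2}t,\ell^{-1}x) \]
preserves $\nh{v}$ and $\|\Ecal\|_{L^1L^2}$, and multiplies $\|\Delta v\|_{L^1L^2}$ by $\ell^{1/2}$. It sends $X(R,\delta)$ to $X(\ell R,\ell^3\delta)$. For large $n$, apply it with $\ell=\ell_n$ to the flow of Proposition \ref{propcycle} with $\varepsilon=\varepsilon_n$. The resulting flow starts within $C\varepsilon_n$ of $-X(\ell_n,2^{-n})$ and ends within $C\varepsilon_n$ of $-X(\ell_{n+1},2^{-n-1})$. Its duration and the radius of its support are at most $C\ell_n\varepsilon_n^{-M}$, which decays geometrically. Furthermore,
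\[ \|\Ecal\|_{L^1L^2}\leq C\varepsilon_n,\qquad\|\Delta v\|_{L^1L^2}\leq C2^{-n/12}\varepsilon_n^{-2M}\leq C\varepsilon_n. \]

The derivatives of order at most two of this flow grow at most exponentially in $n$. Join it to the next flow by linear interpolation during a time $2^{-M'n}$, with $M'$ large and fixed. Let $S_n$ be the time interval occupied by the $n$-th flow and this junction. The function $\mathfrak h=\nh{\Ecal}+\nh{\Delta v}$ then satisfies
\[ \int_{S_n}\mathfrak h\rd t\leq C2^{-\gamma n},\qquad\sup_{S_n}\mathfrak h\leq C2^{M''n} \]
for some $M''\geq1$. The lengths of the $S_n$ are summable, so we may place them end to end to fill an interval $[-T,0)$. Property (i) is clear. For $q=1+\gamma/(2M'')$ we have $\int_{S_n}\mathfrak h^q\rd t\leq C2^{-\gamma n/2}$, which gives (iii).

Since $\frac12\ddt\nh{v}^2=(\Ecal,v)$ and $\Ecal\in L^1L^2$, the norm $\nh{v(t)}$ has a limit as $t\to0^-$. Its values at the left end points of the $S_n$ show that this limit is $c_0$. The change $(v,p)\mapsto(k v(kt,x),k^2p(kt,x))$ with $k=c/c_0$ gives (ii).
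\end{proof}

\section{A statistical solution which is not of Vishik-Fursikov type}

We return to $\Omega$, with either boundary condition and any $\nu>0$. We translate the coordinates so that $\Omega$ contains a ball $\{|x|\leq2r_0\}$. The exponent $q$ is that of Theorem \ref{thmconc}.

\subsection{Jumps of the energy}

\begin{cor}\label{corjump}
Let $c>0$. For $T>0$ small enough, the following hold.
\begin{enumerate}
\item[(i)] For some force in $L^q(-T,0;H)$, there is $v\in\Ucal_{[-T,0]}$ with $v(0)=0$ and $\lim_{t\to0^-}\nh{v(t)}=c$. In particular, this Leray-Hopf weak solution violates the energy equality.
\item[(ii)] For some force in $L^q(0,T;H)$, there is $\tilde v\in\Ucal^\sharp_{[0,T]}$ with $\tilde v(0)=0$ and $\lim_{t\to0^+}\nh{\tilde v(t)}=c$. In particular, $\Ucal_{[0,T]}\neq\Ucal^\sharp_{[0,T]}$.
\end{enumerate}
Both solutions are supported in $\{|x|<r_0\}$, and for $t\neq0$ they are velocities of flows.
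\end{cor}

\begin{proof}
Take $(v,p)$ from Theorem \ref{thmconc}, and shorten the interval so that the condition on the support holds. Set $v(0)=0$ and $f=P_H(\Ecal(v,p)-\nu\Delta v)$. Since $\nh{\nabla v}^2\leq\nh{v}\nh{\Delta v}$, we have $v\in L^2(-T,0;V)$. Since $v$ is bounded in $H$ and its support shrinks to a point, it is weakly continuous at $0$. On $[-T,0)$ it satisfies \eqref{nse} and the energy equality. This proves (i).

For (ii), let $\tilde v(t)=-v(-t)$ and $\tilde p(t)=p(-t)$. Then $\Ecal(\tilde v,\tilde p)(t)=\Ecal(v,p)(-t)$, and the same argument applies with the force $P_H(\Ecal(\tilde v,\tilde p)-\nu\Delta\tilde v)$.
\end{proof}

Part (ii) shows that, for these forces, the inclusion discussed in \cite[Remark 2.1]{FRT} can be strict.

\subsection{The example}

\begin{thm}\label{thmcounter}
For every $\eta>0$ there are an interval $I=[-T,\infty)$, a force $f$ with $\|f\|_{L^q(I;H)}<\eta$, and weak solutions $u_1,u_2\in L^\infty(I;H)$ such that
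\[ \mu_t=\tfrac12\delta_{u_1(t)}+\tfrac12\delta_{u_2(t)} \]
is a statistical solution on $I$, but is not a Vishik-Fursikov statistical solution on $I$ or on $I^\circ$.
\end{thm}

\begin{proof}
The force will be determined by $u_1$ for $t<0$ and by $u_2$ for $t>0$.

\smallskip
\emph{Step 1: negative times.} On $[-T,0]$, let $u_1$ and $f$ be given by Corollary \ref{corjump}(i) with $c=1$. Let $u_2$ be a Leray-Hopf weak solution with the same force and with $u_2(-T)=w_1/8$. For $T$ small, \eqref{growth} gives $\nh{u_2}\leq1/4$ on $[-T,0]$, while $\nh{u_1}>1/2$ on $[-T,0)$. The function $u_2'-f$ is bounded in $L^{4/3}(-T,0;V')$ uniformly for small $T$. Hence
\[ |(u_2(0),w_1)-1/8|\leq\|f\|_{L^1(-T,0;H)}+CT^{1/4}. \]
We fix $T$ so small that, in addition, $u_2(0)\neq0$ and $\|f\|_{L^q(-T,0;H)}<\eta/2$.

\smallskip
\emph{Step 2: positive times.} Let $w$ be a Leray-Hopf weak solution on $[0,\infty)$ with zero force and $w(0)=u_2(0)$. Let $\tilde v$ be given on an interval $[0,T']$ by Corollary \ref{corjump}(ii) with $c=1/2$. For $|a|<r_0$, put $\tilde v_a=\tilde v(t,x-a)$ and $k_a=w\cdot\nabla\tilde v_a+\tilde v_a\cdot\nabla w$. Integrating first in $a$, we obtain
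\[ \int_{|a|<r_0}\int_0^{T'}\nh{k_a}^2\rd t\rd a\leq2\int_0^{T'}\Big(\nh{w}^2\nv{\tilde v}^2+\nh{\tilde v}^2\nv{w}^2\Big)\rd t<\infty. \]
Fix $a$ such that $k_a\in L^2(0,T';L^2)$. On $[0,T']$, define
\[ u_2=w+\tilde v_a,\qquad f=\tilde v_a'+\nu A\tilde v_a+B(\tilde v_a,\tilde v_a)+P_Hk_a. \]
Then $f\in L^q(0,T';H)$, and $u_2$ is a weak solution with this force.

For $t>0$, the field $\tilde v_a$ is an admissible test function in the equation for $w$. Combining this with the energy inequality for $w$, we get, in $\Dcal'(0,T')$,
\[ \frac12\ddt\nh{u_2}^2\leq-\nu\langle Aw,u_2\rangle-b(w,w,\tilde v_a)+(\tilde v_a',u_2). \]
On the other hand, $f=\tilde v_a'+\nu A\tilde v_a+B(u_2,u_2)-B(w,w)$, so that
\[ (f,u_2)=(\tilde v_a',u_2)+\nu\langle A\tilde v_a,u_2\rangle-b(w,w,\tilde v_a). \]
These two relations give \eqref{ei}. Hence $u_2\in\Ucal^\sharp_{[0,T']}$. As $t\to0^+$, we have $w(t)\to u_2(0)$ strongly and $\tilde v_a(t)\to0$ weakly. Therefore
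\[ \lim_{t\to0^+}\nh{u_2(t)}^2=\nh{u_2(0)}^2+1/4. \]

Continue $u_1$ from $u_1(0)=0$ as a Leray-Hopf weak solution with force $f$. Decrease $T'$ so that $\nh{u_1}<1/4<\nh{u_2}$ on $(0,T']$ and $\|f\|_{L^q(0,T';H)}<\eta/2$. For $t>T'$, set $f=0$ and continue both functions as Leray-Hopf weak solutions. This creates no upward jump of the energy at $T'$.

We have obtained two bounded weak solutions on $I$, whose restrictions belong to $\Ucal_{[-T,0]}$ and to $\Ucal^\sharp_{[0,\infty)}$. They satisfy
\begin{equation}\label{apart}
 u_1(t)\neq u_2(t)\quad\text{for all }t\in[-T,T'].
\end{equation}
The essential one-sided limits $e_i^\pm$ of $\nh{u_i}^2$ at $t=0$ satisfy
\begin{equation}\label{levels}
 0=e_1^+\leq e_2^-\leq\tfrac1{16}<\tfrac14\leq e_2^+\leq\tfrac5{16}<e_1^-=1.
\end{equation}

\smallskip
\emph{Step 3: the family is a statistical solution.} Conditions (i)--(iii) of Definition \ref{defss} hold for a Dirac mass moving along any weak solution, by the ordinary chain rule. Hence they hold for $\mu_t$. Condition (v) holds because both solutions are strongly continuous at $-T$.

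For (iv), let $s\neq0$ be a time at which $e^+(s)=\nh{u(s)}^2$ for both solutions. Almost every $s$ qualifies. If $s<t\leq0$ or $0<s<t$, add the inequalities \eqref{psiineq} for $u_1$ and $u_2$. If $s<0<t$, add them on $[s,0]$ and on $[0,t]$, and use
\[ \psi(e_1^+)+\psi(e_2^+)\leq\psi(e_2^-)+\psi(e_1^-). \]
This last inequality holds for every nondecreasing $\psi$, by \eqref{levels}.

\smallskip
\emph{Step 4: it is not of Vishik-Fursikov type.} Suppose that a measure $\rho$ carried by $\Ucal^\sharp_{I^\circ}$ has marginals $\mu_t$. For $\rho$-almost every $u$, we have $u(t)\in\{u_1(t),u_2(t)\}$ for all rational $t\in I^\circ$. By continuity in $V'$, the same is true for all $t\in I^\circ$. By \eqref{apart} and connectedness, $u$ coincides on all of $(-T,T')$ with $u_1$ or with $u_2$. The second case has probability $1/2$. But $e_2^+>e_2^-$, so $u_2$ violates \eqref{ei} on $(-T,T')$. This is a contradiction. A measure on $\Ucal_I^\sharp$ with marginals $\mu_t$ would restrict to one on $\Ucal^\sharp_{I^\circ}$, so it does not exist either.
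\end{proof}

\begin{rmk}
By Theorems \ref{thmchar} and \ref{thmcounter}, the inequality \eqref{liouvineq} does not follow from Definition \ref{defss} for forces in $L^q(I;H)$, and it is exactly the condition that has to be added to obtain ensembles of Leray-Hopf weak solutions. We have not optimized $q$. Our force is unbounded near $t=0$, since it must supply the weak swirl and the weak wave of each cycle in a very short time. For $f\in L^\infty(I;H)$, and in particular for $f=0$, we do not know whether every statistical solution satisfies \eqref{liouvineq}.
\end{rmk}

\end{document}
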